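\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Del}{\operatorname{Del}_\infty}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\SSet}{\mathbf{SSet}}
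\newcommand{\uS}{\underline{\mathbf{SSet}}}
\newcommand{\scs}{\underrightarrow{\Delta}}

\begin{document}

\title{Coherent descent of Deligne-Getzler $\infty$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove descent of Deligne-Getzler $\infty$-groupoids for all homotopy coherent diagrams of pronilpotent curved $L_\infty$ algebras and continuous $L_\infty$ morphisms, which need not be strict or preserve filtrations. Along arbitrary maps of spaces, the homotopy limit is still a Deligne-Getzler $\infty$-groupoid if the algebras are nilpotent, but need not be if they are only complete.
\end{abstract}
\maketitle

\section*{Introduction}

A geometric deformation problem usually comes in local pieces, each governed by a dg Lie or $L_\infty$ algebra, and one wants a single algebra governing the whole. For non-negatively graded dg Lie algebras this is provided by Hinich's descent theorem \cite{Hin}. In arbitrary degrees the Deligne groupoid has to be replaced by the Kan complex $\MC_\infty(L)$ of Maurer-Cartan forms on simplices, or by the equivalent subcomplex $\Del(L)$ found by Getzler \cite{Get}. Bandiera \cite[Theorems 3.11 and 3.13]{Ban} constructed weak equivalences
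\[
\Del(\Tot L_\bullet)\simeq\Tot\Del(L_\bullet),\qquad \Del(\holim L)\simeq\holim\Del(L),
\]
in which the algebras on the left are as small as one could wish: they are carried by the ordinary total complexes.

His diagrams commute strictly, and their arrows are strict, filtration preserving morphisms of uncurved algebras. However, homotopy transfer and formality theorems produce non-strict morphisms, and local models often glue only up to homotopy. Part of the theory has since been extended in this direction. Rogers \cite{Rog} showed that $\MC_\infty$ preserves homotopy pullbacks along filtration preserving $L_\infty$ morphisms, and Getzler \cite{Get2} extended the underlying exactness theorem to curved algebras. Calaque, Campos and Nuiten \cite{CCN} expressed $\MC_\infty$ as a mapping space in a presentable $\infty$-category of filtered curved algebras, so that it preserves the limits of that $\infty$-category for abstract reasons. Constant diagrams, that is, mapping spaces, are treated in the curved setting by Roca i Lucio \cite{Roc} and by Campos and Fuentes \cite{CF}. To our knowledge, none of these works gives a small model for the limit of a general coherent diagram. Moreover, the morphisms in \cite{Rog,Get2,CCN} must preserve given filtrations, which excludes even the map $x\mapsto x+x^2$ of the affine line.

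In this paper we remove all these restrictions on the diagram. Let $S$ be any simplicial set, and $L$ a homotopy coherent $S$-diagram of pronilpotent curved $L_\infty$ algebras and continuous $L_\infty$ morphisms. We prove in Theorem \ref{th:descent} that the graded space
\[
\holim L=\prod_{\sigma\text{ non-degenerate}}L(\text{last vertex of }\sigma)[-\dim\sigma]
\]
carries a pronilpotent curved $L_\infty$ structure, given by an explicit recursion, whose Deligne-Getzler $\infty$-groupoid is the homotopy limit of those of the $L(s)$. The same holds for $\Tot L_\bullet=\prod_nL_n[-n]$ when $L_\bullet$ is a coherent semicosimplicial diagram. For strict filtered diagrams we recover Bandiera's algebras.

One would like to go further and drop the algebraic morphisms altogether: is every homotopy limit of Deligne-Getzler $\infty$-groupoids, along arbitrary maps of spaces, again of this form? For nilpotent algebras it is. Indeed, the homotopy limit of any diagram of connected nilpotent rational spaces has a model on the above product, formed with their homotopy groups (Theorem \ref{th:spaces}). Furthermore, Deligne-Getzler $\infty$-groupoids are exactly the homotopy limits of spaces with nilpotent rational components (Theorem \ref{th:image}). The existence of some model for such limits can also be derived from the functorial, much larger, Lie models of \cite{CF}. For complete algebras the answer is negative, over every index category whose limit functor on rational vector spaces is not exact (Theorem \ref{th:failure}). This covers pullbacks, towers and totalizations, and decides the question for all categories without non-trivial endomorphisms. We leave open the remaining shapes with exact limit, such as idempotents and finite groups.

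The main tool is a Kuranishi theorem over a base (Theorem \ref{th:kuranishi}), which only uses nilpotence along the fibres. It is a relative form of the formal Kuranishi theorem of \cite{Get} and \cite[Theorem 1.13]{Ban}, proved by a change of coordinates in the spirit of Kontsevich's minimal model theorem \cite{Kon}. We apply it once for each layer of cells of the limit, and never have to compare the filtrations of different algebras. The induction along a tower follows \cite{Ban}, and the use of pullbacks along non-strict morphisms follows \cite{Rog,Get2}. The counterexamples rest on a theorem of Ivanov and Mikhailov \cite{IM}.

\section{Kuranishi theorem over a base}

\subsection{Algebraic preliminaries}
We work over a field $\K$ of characteristic zero, with cohomological $\mathbb{Z}$-gradings and the Koszul sign rule. We write $V[1]^k=V^{k+1}$, and $V^{\odot k}$ for the symmetric powers. A \emph{complete space} is a graded space $V$ with a topology defined by a directed family of graded subspaces $I$, such that $V=\varprojlim V/I$ in each degree. Open subspaces are always graded, and products carry the product topology. For a graded space $R$ we put $R\hot V=\varprojlim R\otimes V/I$; its basic open subspaces $R\hot I$ are the kernels of the projections. The functor $R\hot-$ commutes with products, and $R\hot(R'\hot V)=(R\otimes R')\hot V$.

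\begin{definition}
A \emph{continuous polynomial map} $f:V\to V'$ of degree $d$ is a family of degree $d$ maps $f_k:V^{\odot k}\to V'$, $k\geq0$, its Taylor coefficients, with the following property. For every open $I'\subset V'$, only finitely many $f_k$ are non-zero modulo $I'$, and there is an open $I\subset V$ such that every $f_k$ takes values in $I'$ as soon as one argument lies in $I$.
\end{definition}

A \emph{point} of $V$ is a degree zero element $x\in R\hot V$, where $R$ is any graded commutative algebra. We say that an element lies in $I$ when it lies in $R\hot I$. We put
\[
f(x)=\sum_{k\geq0}\frac1{k!}f_k(x^{\odot k}),\qquad Df_x(y)=\sum_{k\geq0}\frac1{k!}f_{k+1}(y\odot x^{\odot k}).
\]
These sums are finite modulo every open subspace. By polarization, $f$ is determined by its values on points. Continuous polynomial maps can be precomposed with those of degree zero, and the chain rule holds. A map into a product is continuous polynomial if and only if each of its components is.

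\begin{definition}
A \emph{curved $L_\infty$ algebra} $L$, or simply an \emph{algebra}, is a complete space $L[1]$ with a degree one continuous polynomial map $Q:L[1]\to L[1]$ such that $DQ_x(Q(x))=0$. The Taylor coefficients of $Q$ are denoted by $q_k$; the algebra is uncurved if $q_0=0$. A \emph{morphism} $f:M\to L$ is a degree zero continuous polynomial map $M[1]\to L[1]$ such that $Df_x(Q_M(x))=Q_L(f(x))$. It is \emph{strict} if it is linear. The \emph{Maurer-Cartan set} is $\MC(L)=\Hom(0,L)=\{x\in L[1]^0:Q(x)=0\}$.
\end{definition}

When we describe an algebra by coordinates, or as a product of spaces, we refer to its shifted space. For a commutative dg algebra $A$, the space $A\hot L$ is an algebra with structure $x\mapsto d_Ax+Q(x)$, functorially in $A$ and $L$.

A \emph{flag} in a complete space $V$ is a descending, eventually constant sequence of open subspaces $V=F^1\supset F^2\supset\cdots$; we denote its final term by $F^\infty$. A \emph{system of flags} is a family of flags whose final terms form a basis of the topology. Given such a system, a continuous polynomial map $r:B\times V\to V$ is \emph{small} if, for every flag and every $p$, each Taylor coefficient of $r$ takes values in $F^{p+1}$ as soon as one argument lies in $0\times F^p$. Equivalently, changing the point $v$ by an element of $F^p$ changes $r(b,v)$ by an element of $F^{p+1}$. No condition is imposed on the dependence on $b$.

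\begin{definition}
A \emph{fibration} with fibre $V$ is a strict morphism given by a projection $P=B\times V\to B$, such that the $V$-component of $Q_P$ has the form
\[
\Theta(b,v)=\delta v+r(b,v),
\]
where, for some system of flags in $V$, the map $\delta$ is linear and preserves the flags and $r$ is small. We call $\delta$ the \emph{leading term}. An algebra $L$ is \emph{pronilpotent} if $L\to0$ is a fibration; in this case we can take $\delta=q_1$.
\end{definition}

As in \cite{Ban}, we call an algebra \emph{complete} if its topology is given by a filtration $L[1]=F^1\supset F^2\supset\cdots$ with $q_k(F^{p_1}\odot\cdots\odot F^{p_k})\subset F^{p_1+\cdots+p_k}$ for $k\geq1$. An $L_\infty$ morphism is \emph{filtration preserving} if its Taylor coefficients satisfy the analogous condition.

\begin{lemma}\label{lem:complete}
Complete algebras are pronilpotent, and filtration preserving $L_\infty$ morphisms are morphisms. Conversely, let $L$ be pronilpotent, let $\Gamma^1=L[1]$, and for $p\geq2$ let $\Gamma^p$ be the closed span of the values of all composites of the $q_k$, $k\geq1$, having at least $p$ arguments. Then the filtration $\Gamma$ makes $L$ a complete algebra, and defines a finer topology than the given one.
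\end{lemma}

\begin{proof}
For the first claim use the flags $(F^{\min(p,N)})_p$, for $N\geq1$; the claim on morphisms is immediate.

For the converse fix a flag of $L$. Its final term is an ideal, modulo which $q_k=0$ for all $k$ larger than some $J\geq2$. We claim that a composite with more than $J^{p-1}$ arguments takes values in $F^{p+1}$. Since $q_1$ preserves the flag, we may assume that the outermost operation is $q_k$ with $2\leq k\leq J$. For $p=1$ the claim then follows from smallness. For $p>1$ one input of $q_k$ is a composite with more than $J^{p-2}$ arguments, and we conclude by induction.

Thus every $F^\infty$ contains some $\Gamma^p$. Hence $\bigcap\Gamma^p=0$, and a series $\sum x_p$ with $x_p\in\Gamma^p$ converges in $L$, with $p$-th tail in the closed subspace $\Gamma^p$. This is completeness. The compatibility of $\Gamma$ with the $q_k$ holds modulo every $F^\infty$, hence in $L$.
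\end{proof}

So pronilpotent algebras are complete algebras with a possibly coarser topology, whose role is to specify the morphisms.

\begin{lemma}\label{lem:stable}
Let $P=B\times V\to B$ be a fibration with leading term $\delta$.
\begin{enumerate}
\item Its pullback along any morphism $f:B'\to B$ exists, is preserved by the functors $A\hot-$, and is a fibration with fibre $V$ and leading term $\delta$. Products of fibrations are fibrations.
\item If $B$ is pronilpotent, so is $P$.
\item Let $A\to A'$ be a surjection of commutative dg algebras with kernel $E$. After choosing a linear complement to $E$, the morphism
\[
A\hot P\longrightarrow(A\hot B)\times_{A'\hot B}(A'\hot P)
\]
is a fibration with fibre $E\hot V$, flags $E\hot F^p$ and leading term $d_E+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pullback is $B'\times V$ with $V$-component $\Theta(f(b'),v)$. The structure equation and the universal property follow from the chain rule, and the formula commutes with extension of scalars. On a product of fibres we use the flags which are products of given flags on finitely many factors and of the whole space on the others.

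(2) Take a flag $F$ of $V$. Take any flag $G$ of $B$ with $G^\infty$ so small that all Taylor coefficients of $\Theta$ having an argument in $G^\infty$ take values in $F^\infty$. Then
\[
G^1\times V\supset\cdots\supset G^\infty\times V\supset G^\infty\times F^2\supset\cdots\supset G^\infty\times F^\infty
\]
is a flag preserved by $q_1$, for which $Q_P-q_1$ is small. These flags form a system.

(3) The morphism is the projection which forgets the factor $E\hot V$. Points of $A\hot V$ over $R$ are points of $V$ over $R\otimes A$, so the extension of $r$ is small. The linear terms coming from the complement of $E$ do not depend on the fibre variable, so they are small as well.
\end{proof}

\subsection{Kuranishi reduction}

\begin{theorem}\label{th:kuranishi}
Let $P=B\times V\to B$ be a fibration with leading term $\delta$. Suppose that $V=H\times U\times U'$, and that:
\begin{itemize}
\item every term of every flag is the product of its intersections with the three factors;
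\item $\delta$ preserves $H$ and $U\times U'$;
\item the component $\partial:U\to U'$ of $\delta$ is bijective, and maps each $F^p\cap U$ onto $F^p\cap U'$.
\end{itemize}
Let $Z$ be the algebra $U\times U'$ with $Q_Z(w,u')=(0,\partial w)$. Then
\[
\Phi(b,h,u,u')=\bigl(b,\,h,\,\partial^{-1}\Theta_{U'}(b,h,u,u'),\,u'\bigr)
\]
has a continuous polynomial inverse. In the new coordinates $(b,h,w,u')$ the projection $P\to B\times Z$ is a fibration with fibre $H$ and leading term $\delta|_H$.
\end{theorem}

\begin{proof}
Let $\delta':U'\to U'$ be the corresponding component of $\delta$. We have $\Phi(b,v)=(b,\alpha v+s(b,v))$, where $s=\partial^{-1}r_{U'}$ is small and
\[
\alpha(h,u,u')=(h,u+\partial^{-1}\delta'u',u').
\]
Both $\alpha$ and $\alpha^{-1}$ preserve the flags. The equation $\Phi(b,v)=(b,z)$ says that $v$ is a fixed point of
\begin{equation}\label{eq:recursion}
v\longmapsto\alpha^{-1}\bigl(z-s(b,v)\bigr).
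\end{equation}
If two points agree modulo $F^p$, their images under \eqref{eq:recursion} agree modulo $F^{p+1}$. So there is at most one fixed point, and the iterates starting from $v=0$ become stationary modulo every $F^\infty$. They are continuous polynomial in $(b,z)$, hence so is their limit $v(b,z)$, which gives the inverse of $\Phi$. If $z\equiv\tilde z$ modulo $F^p$, all the corresponding iterates agree modulo $F^p$, and therefore
\begin{equation}\label{eq:inverse}
v(b,z)-v(b,\tilde z)\equiv\alpha^{-1}(z-\tilde z)\pmod{F^{p+1}}.
\end{equation}

In the new coordinates the $V$-component of the structure is
\[
\widetilde\Theta(b,z)=\alpha\Theta(b,v)+Ds_{(b,v)}\bigl(Q_B(b),\Theta(b,v)\bigr),\qquad v=v(b,z).
\]
Changing $z$ by an element of $F^p$ changes $v$ and $\Theta(b,v)$ by elements of $F^p$, and so it changes the last summand by an element of $F^{p+1}$. Together with \eqref{eq:inverse}, this shows that $\widetilde\Theta-\alpha\delta\alpha^{-1}$ is small. Now $\alpha$ is the identity on $H$ and preserves $U\times U'$. Hence the $H$-component of $\widetilde\Theta$ is $\delta h$ plus a small map.

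It remains to see that the projection to $B\times Z$ is a morphism. Since $\Phi$ does not change $u'$, the $U'$-component of $\widetilde\Theta$ is $\Theta_{U'}=\partial w$. Its $U$-component at $x=(b,v)$ is $\partial^{-1}(D\Theta_{U'})_x(Q(x))$, which vanishes because $DQ_x(Q(x))=0$.
\end{proof}

\begin{definition}
The \emph{Kuranishi reduction} of $P\to B$ is the pullback $T$ of $P\to B\times Z$ along $B\times0\to B\times Z$. In other words, $T$ is the locus $\{u'=0,\ \Theta_{U'}=0\}$, with coordinates $(b,h)$. It is a fibration over $B$ with fibre $H$, and comes with a morphism $T\to P$ over $B$. If $H=0$, this morphism is a section of $P\to B$.
\end{definition}

\begin{remark}\label{rem:splitting}
A \emph{splitting} of a complex $E$ is a decomposition $E=H_E\oplus U_E\oplus dU_E$ with $dH_E=0$ and $d$ injective on $U_E$. For a fibration as in Lemma \ref{lem:stable}(3), a splitting of $E$ gives a decomposition of the fibre satisfying the hypotheses of the theorem, with $\partial=d$ and $H\cong H(E)\hot V$. The same is true for products and pullbacks of such fibrations.
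\end{remark}

\section{Deligne-Getzler $\infty$-groupoids and mapping spaces}

\subsection{Mapping spaces}
For a finite simplicial set $X$ let $\Omega(X)$ be its algebra of polynomial forms, and put $\Omega_n=\Omega(\Delta_n)$. For $X'\subset X$ the restriction $\Omega(X)\to\Omega(X')$ is surjective, and its kernel $\Omega(X,X')$ computes $H^*(X,X')$, see \cite{BG}. For algebras $M,L$ we put
\[
\Map(M,L)_n=\Hom(M,\Omega_n\hot L),\qquad\MC_\infty(L)=\Map(0,L).
\]
Simplices are composed by extending them $\Omega_n$-linearly, as in \cite{BG,DR}. We denote by $\sL$ the resulting simplicial category of pronilpotent algebras, and by $\uS(-,-)$ the mapping space of simplicial sets. Writing a finite $X$ as a finite colimit of simplices, we get
\begin{equation}\label{eq:cotensor}
\Hom(M,\Omega(X)\hot L)=\SSet(X,\Map(M,L)).
\end{equation}
By Lemma \ref{lem:stable}(1), the functor $\Map(M,-)$ preserves pullbacks of fibrations. It also preserves products.

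\begin{proposition}\label{prop:kan}
Let $M$ be an algebra and $P\to B$ a fibration.
\begin{enumerate}
\item $\Map(M,P)\to\Map(M,B)$ is a Kan fibration. In particular, the mapping spaces of $\sL$ are Kan complexes.
\item In the situation of Theorem \ref{th:kuranishi}, $\Map(M,T)\to\Map(M,P)$ is a weak equivalence. In particular, if $H=0$ then so is $\Map(M,P)\to\Map(M,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a horn $\Lambda\subset\Delta_n$ the complex $\Omega(\Delta_n,\Lambda)$ is acyclic. By Remark \ref{rem:splitting}, the morphism
\[
\Omega_n\hot P\to(\Omega_n\hot B)\times_{\Omega(\Lambda)\hot B}(\Omega(\Lambda)\hot P)
\]
has a section. By \eqref{eq:cotensor} this section solves every lifting problem for $\Lambda\subset\Delta_n$.

(2) Put $E=\Omega(\Delta_n,\partial\Delta_n)$. The fibration $\Omega_n\hot Z\to\Omega(\partial\Delta_n)\hot Z$ has fibre $(E\hot U)\times(E\hot U')$ and leading term $d_E+\partial$. Theorem \ref{th:kuranishi} applies to it with $H=0$, so it has a section. Hence $\Map(M,Z)$ is a contractible Kan complex. The map in question is therefore the pullback of the weak equivalence $\Map(M,B)\to\Map(M,B\times Z)$ along a Kan fibration.
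\end{proof}

The next result is a variant of the mapping space theorems of \cite{BS,Ber} and \cite[Theorem 2.18]{Ban}.

\begin{proposition}\label{prop:mapping}
For $X$ finite and $L$ pronilpotent, the maps $\Omega_n\otimes\Omega(X)\to\Omega(\Delta_n\times X)$ induce a weak equivalence
\[
\mu_X:\Map(M,\Omega(X)\hot L)\longrightarrow\uS(X,\Map(M,L)).
\]
\end{proposition}

\begin{proof}
The claim is clear for $X=\emptyset$ and $X=\Delta_0$. For $X=\Delta_m$, restriction to a vertex is a weak equivalence on both sides; on the left this is Proposition \ref{prop:kan}(2). Both sides take the attachment of a simplex to a pullback along a Kan fibration. We conclude by induction on the dimension of $X$ and on the number of its top dimensional simplices.
\end{proof}

Dupont's contraction \cite{Dup,Get} gives a decomposition
\[
\Omega(X)=C^*(X)\oplus U(X)\oplus dU(X),
\]
natural in $X$. Here $C^*(X)$ is the complex of normalized cochains, $d$ is injective on $U(X)$, and the first two summands form the kernel of Dupont's homotopy $\kappa$. For pronilpotent $L$, Theorem \ref{th:kuranishi} applies to $\Omega(X)\hot L\to0$ with $H=C^*(X)\otimes L[1]$. We denote the reduction by $C^*(X;L)$; it is the locus $\kappa x=\kappa Q(x)=0$. The map $\Phi$ commutes with simplicial maps and with strict morphisms, so these induce strict morphisms of reductions.

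\begin{definition}
The \emph{Deligne-Getzler $\infty$-groupoid} of a pronilpotent algebra $L$ is
\[
\Del(L)=\MC(C^*(\Delta_\bullet;L))=\{x\in\MC_\infty(L):\kappa x=0\}.
\]
\end{definition}

\begin{remark}\label{rem:same}
For complete algebras this is the definition of \cite{Get,Get2,Ban}. If $L$ is complete and uncurved, $C^*(X;L)$ is the algebra obtained by homotopy transfer. Indeed, the transfer morphism $F$ of \cite[Theorem 1.9]{Ban} satisfies $\kappa F(y)=0$, hence $\kappa Q(F(y))=\kappa DF_y(Q(y))=0$, and the cochain component of $F(y)$ is $y$.

Passing to the topology $\Gamma$ of Lemma \ref{lem:complete} does not change $\Del(L)$. Indeed, the identity $(L,\Gamma)\to L$ is a strict morphism, and since $C^*(\Delta_n)$ is finite dimensional it induces a bijective strict morphism of the algebras $C^*(\Delta_n;-)$.
\end{remark}

For filtered algebras the following is due to Getzler \cite{Get,Get2}.

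\begin{proposition}\label{prop:del}
For pronilpotent $L$, the inclusion $\Del(L)\subset\MC_\infty(L)$ is a weak equivalence of Kan complexes.
\end{proposition}

\begin{proof}
Theorem \ref{th:kuranishi} gives a fibration $\Omega(X)\hot L\to Z(X)$, natural in $X$. Thus $\Del(L)$ is the fibre over zero of a map $\MC_\infty(L)\to Y:=\MC(Z(\Delta_\bullet))$. We have $\SSet(X,Y)=(dU(X)\hot L[1])^0$, and $dU(-)$ takes inclusions to surjections, being a natural summand of $\Omega(-)$. So $Y$ is a contractible Kan complex.

It remains to show that $\MC_\infty(L)\to Y$ is a Kan fibration. For a horn $\Lambda\subset\Delta_n$ consider
\[
\Omega_n\hot L\to(\Omega(\Lambda)\hot L)\times_{Z(\Lambda)}Z(\Delta_n).
\]
In the new coordinates this is a fibration with fibre $C^*(\Delta_n,\Lambda)\otimes L[1]$ and leading term $d+q_1$. As $C^*(\Delta_n,\Lambda)$ is acyclic, it has a section.
\end{proof}

We let non-strict morphisms and homotopies act on Deligne-Getzler $\infty$-groupoids through this equivalence and the simplicial functor $\MC_\infty$.

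\subsection{Nilpotent rational spaces}
A \emph{central extension} is a fibration $B\times V\to B$ with $V$ discrete and $\Theta(b,v)=\delta v+c(b)$. The structure equation says that $\delta^2=0$ and that $c$ is a morphism from $B$ to the abelian algebra $V'=(V[1],-\delta)$. The extension is the pullback along $c$ of the \emph{cone} $V'\times V\to V'$, with $\Theta(v',v)=\delta v+v'$. All mapping spaces into the cone are contractible, by Proposition \ref{prop:kan}(2) with $B=H=0$.

\begin{lemma}\label{lem:tower}
If $L$ is nilpotent, the components of $\Del(L)$ are nilpotent rational spaces. If $L$ is pronilpotent, $\Del(L)$ is the homotopy limit of a tower of spaces with nilpotent rational components.
\end{lemma}

\begin{proof}
By Remark \ref{rem:same} we may use the topology $\Gamma$. Then $\MC_\infty(L)=\varprojlim\MC_\infty(L/\Gamma^p)$, and every $L/\Gamma^{p+1}\to L/\Gamma^p$ is a central extension. So this is a tower of Kan fibrations, finite if $L$ is nilpotent, and each stage is the homotopy fibre of a map from the previous one to a simplicial vector space. Spaces with nilpotent rational components are closed under homotopy pullbacks \cite[\S4.4, \S6.2]{MP}.
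\end{proof}

Now let $\K=\Q$. Let $\sN\subset\sL$ be the full simplicial subcategory of the algebras $L$ such that $V=L[1]$ is concentrated in negative degrees, $q_1=0$, and the subspaces $V^{<-n}$ form a basis of the topology. For a connected nilpotent rational space $Y$, let $\pi(Y)$ be the graded space with $\pi_n(Y)$ in degree $1-n$, where $\pi_1(Y)$ stands for its Malcev Lie algebra. The following is the Sullivan-Bousfield-Gugenheim equivalence \cite{Sul,BG}; we include the passage to spaces which are not of finite type.

\begin{proposition}\label{prop:sullivan}
The functor $\MC_\infty$ is an equivalence from $\sN$ to the $\infty$-category of connected nilpotent rational spaces. The algebra corresponding to $Y$ has underlying graded space $\pi(Y)$.
\end{proposition}

\begin{proof}
For a vector space $\Pi$ let $\mathfrak a(\Pi,n)$ be the abelian algebra whose shifted space is $\Pi$ in degree $-n$. Then $\MC_\infty(\mathfrak a(\Pi,n))=Z^n(\Omega_\bullet)\otimes\Pi$ is a $K(\Pi,n)$.

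Let $L\in\sN$, and for each $n$ choose a flag with $F^\infty\subset V^{<-n}$. The subspaces $(F^p\cap V^{-n})\oplus V^{<-n}$ exhibit $L$ as the limit of a tower of central extensions $L_j\to L_{j-1}$, with $L_0=0$, classified by morphisms $L_{j-1}\to\mathfrak a(\Pi_j,n_j+1)$, where $1\leq n_1\leq n_2\leq\cdots\to\infty$. In particular $\MC_\infty(L)$ is connected, nilpotent and rational.

Fix $M\in\sN$ and put $Y=\MC_\infty(M)$. We show that
\[
\beta:\Map(M,L)\to\uS(Y,\MC_\infty(L))
\]
is a weak equivalence. Both sides take the above tower to a tower of Kan fibrations, preserve its limit, and take central extensions to homotopy fibres. So we may assume $L=\mathfrak a(\Pi,n)$, and then $\beta$ is a map of simplicial vector spaces. For $n=0$ both sides are the discrete set $\Pi$. Taking loops replaces $n$ by $n-1$, so it is enough to consider $\pi_0$ for all $n$.

Let $H_*(M)$ be the homology of the Chevalley-Eilenberg complex $\bigoplus_{k\geq0}M[1]^{\odot k}$. The $m$-simplices of $\Map(M,\mathfrak a(\Pi,n))$ are the chain maps from this complex to $\Omega_m\otimes\Pi[n]$, continuity being automatic for degree reasons. Two vertices are joined by an edge exactly when they are chain homotopic. Thus $\pi_0\beta$ is a map
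\[
\Hom(H_n(M),\Pi)\to\Hom(H_n(Y;\Q),\Pi).
\]
It is natural in $\Pi$, so it is induced by a map $\theta_M:H_n(Y;\Q)\to H_n(M)$, which is natural in $M$.

If $M$ has finite type, its Chevalley-Eilenberg cochains form a minimal Sullivan algebra of finite type with realization $Y$. The canonical map from such an algebra to the polynomial forms on its realization is a quasi-isomorphism \cite[\S10]{BG}, and it induces the dual of $\theta_M$. In general $M$ is the filtered union of its finitely generated subalgebras. These have finite type, because the quotients of $M$ by the subspaces $M[1]^{<-n}$ are nilpotent. Both $H_n(M)$ and $Y$ commute with this union, since $(\Omega_m\hot M[1])^0=\bigoplus_{i\leq m}\Omega_m^i\otimes M[1]^{-i}$. So $\theta_M$ is always an isomorphism, and the functor is fully faithful.

Finally, let $Y$ be connected, nilpotent and rational. It is the homotopy limit of a refined Postnikov tower $(Y_j)$, with $k$-invariants $Y_{j-1}\to K(\Pi_j,n_j+1)$ and $n_j$ as above. Suppose $Y_{j-1}\simeq\MC_\infty(L_{j-1})$, with $L_{j-1}\in\sN$ and $L_{j-1}[1]$ in degrees $\geq-n_j$. The $k$-invariant comes from a morphism $L_{j-1}\to\mathfrak a(\Pi_j,n_j+1)$, which has no constant or linear term for degree reasons. The corresponding central extension $L_j$ lies in $\sN$, and $\MC_\infty(L_j)\simeq Y_j$ compatibly with the previous equivalence. Then $\varprojlim L_j$ is the required algebra.
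\end{proof}

\section{Descent for coherent diagrams}

\subsection{Weights and homotopy limits}
Let $\sC$ be a small simplicial category. For simplicial functors $W,Y:\sC\to\SSet$, the weighted limit $\{W,Y\}$ is the simplicial set whose $n$-simplices are the natural transformations $W\times\Delta_n\to Y$.

\begin{definition}
A \emph{cellular weight} is a simplicial functor $W:\sC\to\SSet$ with an exhaustive filtration $\emptyset=W_{-1}\subset W_0\subset W_1\subset\cdots$, in which $W_{k-1}\to W_k$ is given as a pushout of
\[
\coprod_{e\in\mathcal E_k}\partial X_e\times\sC(c_e,-)\longrightarrow\coprod_{e\in\mathcal E_k}X_e\times\sC(c_e,-).
\]
Here $\mathcal E_k$ is a set of \emph{cells}, each $c_e$ is an object of $\sC$, and $\partial X_e\subset X_e$ is any pair of finite simplicial sets.
\end{definition}

A cellular weight is projectively cofibrant. If its values are weakly contractible and those of $Y$ are Kan complexes, then $\{W,Y\}$ is the homotopy limit of $Y$, see \cite[\S4.2.4, \S A.3.3]{HTT}. A \emph{homotopy coherent diagram} indexed by a simplicial set $S$ is a simplicial functor out of $\mathfrak C[S]$, where $\mathfrak C$ is the left adjoint of the coherent nerve.

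\begin{example}\label{ex:weights}
We use the following cellular weights with contractible values.

(a) For an ordinary category $\mathbf S$, the Bousfield-Kan weight $N(\mathbf S/-)$ has one cell $(\Delta_n,\partial\Delta_n)$ at $s_n$ for each non-degenerate chain $s_0\to\cdots\to s_n$. For the category $\scs$ of finite ordinals and injective monotone maps, the weight $\Delta_\bullet$ has one cell $(\Delta_n,\partial\Delta_n)$ at each object $\underline n$.

(b) For $\sC=\mathfrak C[S]$ take $W=\mathfrak C[S^\triangleleft](*,-)$, where $*$ is the cone point of $S^\triangleleft=\Delta_0\star S$, cf.\ \cite{RV}. Its values are contractible because $*$ is initial. Filter $S^\triangleleft$ by the subsets $S\cup(\sk_nS)^\triangleleft$. Attaching the cone on a non-degenerate $n$-simplex $\sigma$ freely attaches the cube $\mathfrak C[\Delta_{n+1}](0,n+1)=(\Delta_1)^n$ along its boundary, and no non-identity arrow ends in $*$. So $W$ has one cell $((\Delta_1)^n,\partial(\Delta_1)^n)$ for each such $\sigma$, placed at its last vertex.

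(c) For $\sC=\mathfrak C[N\scs]$ there is a smaller weight, with one cell at each object. The simplicial sets $\sC(\underline m,\underline n)$ are finite, and weakly equivalent to the sets $\scs(\underline m,\underline n)$; they are empty for $m>n$ and a point for $m=n$. Define inductively $\partial X_n=W_{n-1}(\underline n)$ and $X_n=\partial X_n\star\Delta_0$, and attach this cell at $\underline n$ along the identity. Then $W(\underline n)=X_n$ is contractible.

There are objectwise weak equivalences $W_n\to\sk_n\Delta_\bullet$. Indeed, the one for $n-1$ gives a weak equivalence $\partial X_n\to\partial\Delta_n$. We extend it to $X_n\to\Delta_n$ by sending the cone point to the last vertex, and apply the gluing lemma to the two pushouts. Hence $H^*(X_n,\partial X_n)=\K[-n]$.
\end{example}

\subsection{The descent theorem}
Let $L:\sC\to\sL$ be a simplicial functor. A \emph{$W$-cone} with vertex $T$ is a natural transformation $W\to\Map(T,L(-))$. By composition it induces, for every algebra $M$, a map
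\begin{equation}\label{eq:universal}
\Map(M,T)\longrightarrow\{W,\Map(M,L(-))\}.
\end{equation}
We call the cone \emph{universal} if all these maps are weak equivalences.

\begin{theorem}\label{th:weighted}
For every cellular weight $W$ and every simplicial functor $L:\sC\to\sL$, the graded space
\[
T=\prod_{e}H^*(X_e,\partial X_e)\otimes L(c_e),
\]
where $e$ runs over all cells, carries a pronilpotent curved $L_\infty$ structure and a universal $W$-cone. They are determined by the choice, for each cell, of a splitting of $\Omega(X_e,\partial X_e)$ and of a linear complement to it in $\Omega(X_e)$. They are natural for those natural transformations of diagrams whose components are strict.
\end{theorem}

\begin{proof}
We construct pronilpotent algebras $T_k$ with universal $W_k$-cones $\tau_k$, and fibrations $T_k\to T_{k-1}$ along which $\tau_{k-1}$ pulls back to $\tau_k|_{W_{k-1}}$. We start from $T_{-1}=0$.

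For $e\in\mathcal E_k$ put $L_e=L(c_e)$. By \eqref{eq:cotensor}, the composite of the attaching map $\partial X_e\to W_{k-1}(c_e)$ with $\tau_{k-1}$ is a morphism
\[
\phi_e:T_{k-1}\to\Omega(\partial X_e)\hot L_e.
\]
The $\phi_e$ together form a morphism into the product. Because we use the product topology, this requires no uniformity in $e$. Using Lemma \ref{lem:stable}, we form the pullback
\[
P_k=T_{k-1}\times_{\prod_e\Omega(\partial X_e)\hot L_e}\ \prod_e\Omega(X_e)\hot L_e.
\]
It is a fibration over $T_{k-1}$ with fibre $\prod_e\Omega(X_e,\partial X_e)\hot L_e[1]$. By \eqref{eq:cotensor}, its projections to the algebras $\Omega(X_e)\hot L_e$ are maps $X_e\to\Map(P_k,L_e)$. They agree with $\tau_{k-1}$ on the $\partial X_e$, so they extend it to a $W_k$-cone with vertex $P_k$.

This cone is universal. To see it, fix $M$ and put $Y=\Map(M,L(-))$. The map \eqref{eq:universal} is the map induced on the pullbacks of the rows of the commutative diagram
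\[
\begin{array}{ccccc}
\Map(M,T_{k-1})&\to&\prod_e\Map(M,\Omega(\partial X_e)\hot L_e)&\leftarrow&\prod_e\Map(M,\Omega(X_e)\hot L_e)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\{W_{k-1},Y\}&\to&\prod_e\uS(\partial X_e,Y(c_e))&\leftarrow&\prod_e\uS(X_e,Y(c_e)).
\end{array}
\]
The left vertical map is a weak equivalence by induction. The other two are products of weak equivalences between Kan complexes, by Proposition \ref{prop:mapping}. The arrows pointing left are Kan fibrations, by Proposition \ref{prop:kan}(1). So the induced map is a weak equivalence.

Let $T_k$ be the Kuranishi reduction of $P_k\to T_{k-1}$ given by the chosen splittings (Remark \ref{rem:splitting}), and let $\tau_k$ be the restriction of the cone along $T_k\to P_k$. It is universal by Proposition \ref{prop:kan}(2). The projection $T_k\to T_{k-1}$ is a fibration with fibre $\prod_{e\in\mathcal E_k}H^*(X_e,\partial X_e)\otimes L_e[1]$, so $T_k$ is pronilpotent by Lemma \ref{lem:stable}(2). This completes the induction.

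The projections are strict, so $T=\varprojlim T_k$ is an algebra with the stated underlying space. The preimages of the flags of the $T_k$ form a system of flags, which shows that $T$ is pronilpotent. The $\tau_k$ assemble to a $W$-cone with vertex $T$. For this cone, \eqref{eq:universal} is the limit of a levelwise weak equivalence between towers of Kan fibrations of Kan complexes, hence a weak equivalence.

Finally, consider a natural transformation with strict components. Inductively it induces a strict morphism between the algebras $P_k$, compatible with the cones and with the decompositions of the fibres. This morphism commutes with $\Phi$, so it restricts to a strict morphism between the algebras $T_k$.
\end{proof}

\begin{theorem}\label{th:descent}
Let $L$ be a homotopy coherent diagram of pronilpotent curved $L_\infty$ algebras and arbitrary morphisms between them.
\begin{enumerate}
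\item If $L$ is indexed by a simplicial set $S$, the graded space
\[
\holim L=\prod_{n\geq0}\ \prod_{\sigma\in S_n\text{ \rm non-degenerate}}L(\sigma(n))[-n]
\]
carries a pronilpotent curved $L_\infty$ structure, and there is a weak equivalence
\[
\Del(\holim L)\xrightarrow{\ \sim\ }\holim\MC_\infty(L).
\]
\item If $L=L_\bullet$ is indexed by $N\scs$, the graded space $\Tot L_\bullet=\prod_{n\geq0}L_n[-n]$ carries a pronilpotent curved $L_\infty$ structure, and there is a weak equivalence
\[
\Del(\Tot L_\bullet)\xrightarrow{\ \sim\ }\holim\MC_\infty(L_\bullet).
\]
\end{enumerate}
In both cases the algebra is a limit of $L$ in the $\infty$-category $\sL$. In particular, $\sL$ has all small limits, and the Deligne-Getzler $\infty$-groupoid preserves them.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:weighted} to the weights (b) and (c) of Example \ref{ex:weights}. Universality says that $\Map(M,-)$ takes the cone to a homotopy limit cone for every $M$, which is the defining property of a limit. The weak equivalences are the case $M=0$, preceded by the inclusion of Proposition \ref{prop:del}.
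\end{proof}

\begin{remark}
Let $L$ be a strict diagram of complete uncurved algebras and strict filtration preserving morphisms, and use the weights (a). Take the splittings induced by Dupont's decomposition, and complements which are sums of complements in its three summands, the first being the cochains that vanish on the top simplex. A point of $T$ gives a compatible family of forms $\omega_e$. Inductively, the boundary values of $\omega_e$ satisfy $\kappa\omega=\kappa Q(\omega)=0$, so the equations of the reduction say precisely that $\kappa\omega_e=\kappa Q(\omega_e)=0$. Thus $T$ consists of the compatible families of points of the algebras $C^*(\Delta_n;L(c_e))$. By Remark \ref{rem:same} it is the semicosimplicial totalization, respectively the homotopy limit, of \cite{Ban}.
\end{remark}

\begin{example}
Let $L[1]=\K$ in degree zero, with $Q=0$, and let $p$ be a polynomial of degree at least two. The morphism $f(x)=x+p(x)$ preserves no complete filtration of $L$: if $L[1]=F^m$ and $F^{m+1}=0$, a filtration preserving morphism has $f_k=0$ for $k\geq2$. It defines a diagram indexed by $\Delta_1/\partial\Delta_1$.

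Choose the affine functions as complement to $\Omega(\Delta_1,\partial\Delta_1)$, and $dt$ as representative of its cohomology. The form on the edge is then $(1-t)x+tf(x)+a\,dt$, and $\holim L=L\times L[-1]$ has structure $Q(x,a)=(0,\pm p(x))$. Its Deligne-Getzler $\infty$-groupoid is the set of roots of $p$ in $\K$. This set can be empty, so curvature cannot be avoided in the conclusion, even for diagrams of uncurved algebras.
\end{example}

\subsection{Descent along arbitrary maps}
From now on $\K=\Q$; algebras over larger fields are included by restriction of scalars. A \emph{Deligne-Getzler space} is a space weakly equivalent to $\Del(L)$ for some pronilpotent algebra $L$. By Remark \ref{rem:same} we can take $L$ complete. If the space is not empty we can also take $L$ uncurved, after translating by a Maurer-Cartan element.

\begin{theorem}\label{th:spaces}
Let $Y$ be any homotopy coherent diagram of connected nilpotent rational spaces, indexed by a simplicial set $S$. Then $\holim Y\simeq\Del(T)$ for a pronilpotent curved $L_\infty$ structure on
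\[
T=\prod_{n\geq0}\ \prod_{\sigma\in S_n\text{ \rm non-degenerate}}\pi(Y_{\sigma(n)})[-n].
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sullivan}, $Y$ is equivalent to $\MC_\infty\circ L$ for a coherent diagram $L$ in $\sN$, where $L(s)$ has underlying space $\pi(Y_s)$. Apply Theorem \ref{th:descent}.
\end{proof}

For instance, this gives a model for the space of sections of any fibration with connected nilpotent rational fibres, with no hypothesis on the base or on the monodromy. The case of nilpotent fibrations, under finiteness assumptions, goes back to Haefliger \cite{Hae}.

To pass to disconnected spaces we need disjoint unions. For finite ones, compare \cite{LM}.

\begin{lemma}\label{lem:union}
Products and disjoint unions of Deligne-Getzler spaces are Deligne-Getzler spaces.
\end{lemma}

\begin{proof}
For products this follows from Lemma \ref{lem:stable}(1). Let $(L_i)_{i\in J}$ be pronilpotent algebras. Let $B$ be the discrete algebra whose shifted space is $\bigoplus_J\Q$ in degree zero, with coordinates $t_i$, and $\Q\oplus\bigoplus_{J\times J}\Q$ in degree one, with
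\[
Q_B=\Bigl(\sum_it_i-1,\ (t_it_j-\delta_{ij}t_i)_{i,j}\Bigr),
\]
where $\delta_{ij}$ is Kronecker's symbol. The two degrees give a flag which shows that $B$ is pronilpotent, and $\MC_\infty(B)$ is the discrete set $J$.

Let $A$ be the free graded commutative algebra on $y$ of degree $0$ and $\zeta$ of degree $-1$. It has the differentials $d_t$ given by $d_ty=0$ and $d_t\zeta=ty-1$. On $P=B\times\prod_iA\hot L_i$ put
\[
\Theta_i=d_{t_i}x_i+Q_{L_i}(x_i).
\]
This is an algebra, because $Q_B$ has no component along the coordinates $t_i$. It is a fibration over $B$ with leading term $\prod_iq_1$. Indeed, insert $A^0\hot F^p+A\hot F^{p+1}$ between $A\hot F^p$ and $A\hot F^{p+1}$ in each flag; then $d_{t_i}x_i$ becomes small, and $Q_{L_i}-q_1$ remains small. So $P$ is pronilpotent.

The fibre of $\MC_\infty(P)\to J$ over $j$ is $\prod_i\MC_\infty((A,d_{\delta_{ij}})\hot L_i)$. The surjections $(A,d_0)\to0$ and $(A,d_1)\to\Q$ have acyclic kernels. By Remark \ref{rem:splitting} and Proposition \ref{prop:kan}(2), the $i$-th factor is contractible for $i\neq j$, and equivalent to $\MC_\infty(L_j)$ for $i=j$.
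\end{proof}

\begin{theorem}\label{th:image}
A space is a Deligne-Getzler space if and only if it is the homotopy limit of a small diagram of spaces with nilpotent rational components. In particular, every homotopy limit of Deligne-Getzler $\infty$-groupoids of nilpotent algebras, along arbitrary maps, is a Deligne-Getzler space.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:tower}. For sufficiency, consider the map from $\holim Y$ to the set $\varprojlim\pi_0Y$. Its fibre over a compatible family of components is the homotopy limit of the diagram formed by these components. We conclude by Theorem \ref{th:spaces} and Lemma \ref{lem:union}. The last claim follows from Lemma \ref{lem:tower}.
\end{proof}

For complete algebras the last claim is false. Thus the morphisms in Theorem \ref{th:descent} cannot be replaced by arbitrary maps of spaces, however large a model we allow for the limit.

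\begin{theorem}\label{th:failure}
Let $\mathbf S$ be a small category such that $\varprojlim$ is not exact on $\mathbf S$-diagrams of rational vector spaces. Then there is an $\mathbf S$-diagram of Kan complexes, each of which is the Deligne-Getzler $\infty$-groupoid of a complete dg Lie algebra in degrees $-1$ and $0$, whose homotopy limit is not a Deligne-Getzler space, nor a homotopy retract of one.
\end{theorem}

\begin{proof}
Let $F$ be the free group on $a,b$. Let $\mathfrak f$ be the completed free Lie algebra on two generators of degree zero, and $G=\exp\mathfrak f$ the Malcev completion of $F$. We write $\Q_\infty$ for the Bousfield-Kan completion and use three known facts:
\begin{itemize}
\item $\Del(\mathfrak f)$ is the nerve $BG$ \cite{Get};
\item the map $\iota:S^1\vee S^1\to BG$ given by $a,b$ is the $\Q$-completion \cite[Ch.~IV, \S5]{BK};
\item $H_2(G;\Q)\neq0$ \cite{IM}.
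\end{itemize}

\emph{Step 1. An endomorphism $\psi$ of the abstract group $G$ which fixes $F$ is the identity.} Let $G_n\subset G$ correspond to the Lie series of order at least $n$. We recall why every $g\in G_{n+1}$ has the form $[a,u][b,v]$ with $u,v\in G_n$. Suppose this holds modulo $G_{m+1}$, where $m\geq n$; for $m=n$ take $u=v=1$. Replacing $u,v$ by $uu',vv'$ with $u',v'\in G_m$ multiplies the right hand side by $[a,u'][b,v']$ modulo $G_{m+2}$. These elements exhaust $G_{m+1}/G_{m+2}$, so we can correct the error, and the corrections converge.

Hence $(G_n)$ is the lower central series of $G$, and $\psi$ preserves it. In $G/G_n$ roots are unique, and every element has a positive power in the image of $F$. So $\psi$ is the identity modulo every $G_n$.

\emph{Step 2. If $Y$ is a homotopy retract of a Deligne-Getzler space, every map $S^1\vee S^1\to Y$ extends along $\iota$ up to homotopy.} The property passes to retracts, so we may assume $Y=\holim Y_p$ as in Lemma \ref{lem:tower}. The maps $Y_p\to\Q_\infty Y_p$ are weak equivalences \cite[Ch.~I, \S7 and Ch.~V, \S3]{BK}. Hence the composite $Y\to\Q_\infty Y\to\holim\Q_\infty Y_p$ is a weak equivalence, and $Y\to\Q_\infty Y$ has a left homotopy inverse $\rho$. A map $g$ is then extended by $\rho\circ\Q_\infty(g)$.

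\emph{Step 3. The diagram.} By hypothesis the constant diagram $\Q$ is not projective. So there is an epimorphism of diagrams of vector spaces $\varepsilon:\Pi\to\Q$ which has no section. Choose a non-zero linear form $c$ on $H_2(G;\Q)$, and represent it by a map $BG\to K(\Q,2)$. Using the Dold-Kan model of $K(-,2)$, put
\[
Y_s=BG\times_{K(\Q,2)}K(\Pi_s,2).
\]
Each $\varepsilon_s$ has a linear section, so
\[
Y_s\cong BG\times K(\ker\varepsilon_s,2)\cong\Del\bigl(\mathfrak f\times(\ker\varepsilon_s)[1]\bigr).
\]
Since $K(\Q,2)$ has trivial $1$-skeleton, the maps $(\iota,0):S^1\vee S^1\to Y_s$ are defined. They form a cone, and give a map $S^1\vee S^1\to\holim Y$.

Suppose that this map extends along $\iota$. We obtain maps $(\psi_s,\chi_s):BG\to Y_s$, compatible up to homotopy with the arrows of $\mathbf S$, such that $\psi_s\iota$ is homotopic to $\iota$. By Step 1, $\psi_s$ induces an inner automorphism of $G$, hence the identity on homology. Choose $h\in H_2(G;\Q)$ with $c(h)=1$. The elements
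\[
m_s=(\chi_s)_*h\in H_2(K(\Pi_s,2);\Q)=\Pi_s
\]
are compatible with the arrows of $\mathbf S$, and $\varepsilon_s(m_s)=c((\psi_s)_*h)=1$. They define a section of $\varepsilon$, which is a contradiction. By Step 2, $\holim Y$ is not a homotopy retract of a Deligne-Getzler space.
\end{proof}

\begin{corollary}
Let $\mathbf S$ be a small category whose only endomorphisms are the identities, for instance a poset. Deligne-Getzler spaces are closed under homotopy limits over $\mathbf S$, along arbitrary maps, if and only if every connected component of $\mathbf S$ has an initial object.
\end{corollary}

\begin{proof}
If the condition holds, homotopy limits over $\mathbf S$ are products, and Lemma \ref{lem:union} applies.

Conversely, Theorem \ref{th:failure} shows that the constant diagram $\Q$ is projective. So the epimorphism $\bigoplus_s\Q[\mathbf S(s,-)]\to\Q$ has a section, with components $e^s_t\in\Q[\mathbf S(s,t)]$. The sum of the coefficients of $e^s_t$ does not change as $t$ runs over a connected component, and for some $s$ in that component it is a number $m\neq0$. Then $e^s_s=m\cdot\mathrm{id}_s$, and naturality gives $e^s_t=m\cdot f$ for every arrow $f:s\to t$. Since $e^s_t\neq0$, there is exactly one such arrow, so $s$ is initial in its component.
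\end{proof}

\end{document}
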